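\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\lozenge$}}
  {\end{proof}}
\numberwithin{equation}{section}

\title{A short proof of the asymptotic form of\\
Thomass\'e's directed path conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ren, Xue and Yang proved that an oriented graph of minimum out-degree $d$
has a directed path of length at least $2d-O(d\log\log d/\log d)$.
We give a short, self-contained proof of their theorem, with the smaller
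error term $O(d^{3/4})$, by considering an extremal pair of disjoint paths.
\end{abstract}

\section{Introduction}

In a loopless digraph of minimum out-degree $d$, a directed path can be
extended greedily until it has $d$ arcs, and the complete digraph on $d+1$
vertices has no longer path. Thomass\'e~\cite{Thomasse} proposed that
forbidding pairs of opposite arcs, that is, passing to oriented graphs,
gains a factor of two. The problem is also listed
in~\cite[Appendix~A, Problem~70]{BM}.

\begin{conjecture}[Thomass\'e]\label{conj:path}
If all out-degrees of an oriented graph are at least the positive integer
$d$, then the graph has a directed path of length $2d$.
\end{conjecture}

The value $2d$ is attained by regular tournaments. The case in which all
in-degrees are also at least $d$ is due to Jackson~\cite{Jackson}. In
general, Cheng and Keevash~\cite{CK} gave a proof of Thomass\'e's bound
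$3d/2$, and Ren, Xue and Yang~\cite{RXY} reached
$2d-O(d\log\log d/\log d)$. The latter proof deletes longest cycles
inductively, and each step uses Menger's theorem, random sampling and a
count of closed walks in an auxiliary digraph. Very recently,
Brukhman~\cite{Brukhman} and Cheng and Folz~\cite{CF} proved
Conjecture~\ref{conj:path} in full. Both work in a minimal counterexample
with a path and a family of disjoint cycles. They fix an extremal threshold
for the cycle lengths and then carry out several rounds of rotation and
counting.

We give a much shorter proof of the theorem of Ren, Xue and Yang. It uses
no induction, probability or families of cycles, and it quotes no earlier
result.

\begin{theorem}\label{main}
For every positive integer $d$, an oriented graph of minimum out-degree at
least $d$ has a directed path of length at least $2d-41d^{3/4}$.
\end{theorem}

Since $d^{3/4}=o(d\log\log d/\log d)$, this implies the main theorem
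of~\cite{RXY}. It does not give the exact bound of~\cite{Brukhman,CF}.

\paragraph{Proof idea.}
Take two disjoint paths $P,Q$ covering as many vertices as possible, with
$Q$ as short as possible. Rearrange their vertices into two new paths, one
of which begins with $Q$. The end of the other must then have all its
out-neighbours on $P$. On the other hand, two paths are easy to rearrange:
if their ends have two common out-neighbours on the same path, the
predecessors of these two vertices can be made the ends. If $P$ has
substantially fewer than $2d$ vertices, repeating this exchange produces a
set $U$ of ends whose out-arcs mostly go to the successors of $U$. An
oriented graph has too few arcs for this.

Several ingredients are borrowed. Collecting reachable ends is the method
of P\'osa~\cite{Posa}, and exchanges between the paths of a path partition
go back to Gallai and Milgram~\cite{GM}. Successors are kept fixed outside
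a set of ends as in~\cite[Lemma~2]{Brukhman}. The observation about
disjoint long cycles is from~\cite{CK}, where a two-stage extremal choice
is made for a single path. The final count on the intersection of a set
with its set of successors is adapted from~\cite{RXY} and also appears
in~\cite{Brukhman,CF}. The simplification comes from the choice of $P,Q$
and from moving both ends at once.

\subsection{Notation}

Digraphs are finite and nonempty, and paths and cycles are directed. We
write $N^+(v)$ for the set of out-neighbours of $v$. The minimum out-degree
of $D$ is $\delta^+(D)$, and the largest number of arcs in a path of $D$ is
$\ell(D)$.

A path $P$ has $|P|$ vertices; the first is its \emph{start} and the last
is its \emph{end}. If $P,Q$ are vertex-disjoint and the end of $P$ sends an
arc to the start of $Q$, then $PQ$ denotes their concatenation. A
\emph{cover} of a digraph consists of two vertex-disjoint nonempty paths
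that together contain every vertex. Thus a cover has two starts and two
ends. A path may consist of a single vertex.

\section{From covers to long paths}\label{sec:covers}

The first lemma below moves both ends of a cover to vertices of small
out-degree, provided that the graph is small. The second finds a subgraph,
with at most one more vertex than a longest path, in which this cannot be
done.

\begin{lemma}[End exchange]\label{lem:exchange}
Let $r\ge2$ and $d$ be integers, and let $G$ be an oriented graph on
$n\le r^4$ vertices, where $2d\ge n+5r^3$. If $G$ has a cover in which both
ends have out-degree at least $d$, then it has a cover with the same starts
in which both ends have out-degree less than $d$.
\end{lemma}

We prove Lemma~\ref{lem:exchange} in Section~\ref{sec:proof}.

\begin{lemma}[Extremal pair]\label{lem:pair}
Suppose that the oriented graph $D$ is strongly connected, that
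$\delta^+(D)\ge d\ge1$, and that $\ell(D)<2d$. Then $D$ has an induced
subgraph $G$ on at most $\ell(D)+2$ vertices, containing two vertices
$s,u$, such that
\begin{enumerate}
\item[\textup{(i)}] in every cover of $G$ with starts $s,u$, some end has
out-degree at least $d$ in $G$;
\item[\textup{(ii)}] in some cover of $G$ with starts $s,u$, both ends have
out-degree at least $d$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vertex-disjoint paths $P,Q$ in $D$, allowing $Q$ to be empty, so
that $|P|+|Q|$ is maximum and, subject to this, $|Q|$ is minimum. As $D$ is
oriented, it has at least $2d+1>|P|$ vertices, so $Q$ is nonempty. Let $s$
be the start of $P$, let $u$ be the end of $Q$, and let $G$ be the subgraph
induced by $V(P)\cup\{u\}$.

\begin{claim}\label{cl:closed}
In any cover of $G$ with starts $s,u$, the end of the path starting at $s$
has all its out-neighbours in $D$ on $P$.
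\end{claim}

\begin{poc}
Let $P'$ be the path starting at $s$, and let $x$ be its end. Extend the
other path backwards from $u$ along $Q$, and call the result $Q'$. Then
$P',Q'$ partition $V(P)\cup V(Q)$, so by maximality all out-neighbours of
$x$ lie in this set. Suppose that $x\to v$ for some $v\in V(Q)$. Write
$Q'=Q_1Q_2$, where $Q_2$ starts at $v$ and $Q_1$ may be empty. The paths
$P'Q_2$ and $Q_1$ partition the same set, and $|Q_1|<|Q|$. This contradicts
the choice of $Q$.
\end{poc}

This proves (i). Applied to the cover formed by $P$ and the single vertex
$u$, the claim also shows that the end $e$ of $P$ has all its
out-neighbours on $P$.

We next show that $u$ has an out-neighbour on $P$, using the argument
of~\cite[Claim~10]{CK}. Otherwise, by maximality, all out-neighbours of $u$
lie on $Q$. The arcs from $e$ and $u$ to their earliest out-neighbours on
$P$ and $Q$ then close two disjoint cycles, each with more than $d$
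vertices. By strong connectivity there is a path from the first cycle to
the second, and a shortest one has no internal vertex on either. Traversing
the first cycle, this path and the second cycle gives a path with at least
$2d+2$ vertices, contrary to $\ell(D)<2d$.

We may therefore write $P=P_1P_2$, where $u$ sends an arc to the start of
$P_2$. Here $P_1$ is nonempty, since otherwise $QP$ and the empty path
would contradict the minimality of $|Q|$. So $P_1$ and $uP_2$ form a cover
of $G$ with starts $s,u$. The end of $P_1$ has all its out-neighbours on
$P$ by Claim~\ref{cl:closed}, and the other end is $e$. This proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $D$ be a strongly connected component of the given graph that no arc
leaves. Then $\delta^+(D)\ge d$, and we may assume that $\ell(D)<2d$. Let
$G$ be given by Lemma~\ref{lem:pair}, and let $n\le\ell(D)+2\le2d+1$ be its
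number of vertices. Put $r=\lfloor2d^{1/4}\rfloor\ge2$. Since
$r\ge\frac23(r+1)>\frac43d^{1/4}$, we have $r^4>3d\ge n$.

If $2d\ge n+5r^3$, then Lemma~\ref{lem:exchange}, applied to the cover in
(ii), gives a cover violating (i). Hence
\[
  2d\le n+5r^3-1\le\ell(D)+1+40d^{3/4}\le\ell(D)+41d^{3/4}.\qedhere
\]
\end{proof}

\section{Proof of the end exchange lemma
(Lemma~\ref{lem:exchange})}\label{sec:proof}

Call a vertex of $G$ \emph{blue} if its out-degree is at least $d$, and
\emph{red} otherwise. Fix a cover $\mathcal C$ with two blue ends. All
covers in this section have the same starts as $\mathcal C$. Assume, for a
contradiction, that none of them has two red ends.

\subsection{Exchanging both ends}

We need only one way of modifying a cover.

\begin{claim}\label{cl:switch}
Let $x\to x'$ and $y\to y'$ be distinct arcs on the same path of a cover.
If $x'$ and $y'$ are common out-neighbours of the two ends of this cover,
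then $x,y$ are the ends of a cover that retains all its other arcs.
\end{claim}

\begin{poc}
Deleting the two arcs splits their path into nonempty paths $P_1,P_2,P_3$,
in this order. If $Q$ is the other path of the cover, take $P_1$ and
$QP_3P_2$; see Figure~\ref{fig:switch}.
\end{poc}

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[
  dot/.style={circle,fill=black,inner sep=1.5pt},
  old/.style={-{Stealth[length=5pt]},line width=.8pt},
  new/.style={old,densely dashed},
  every label/.style={font=\footnotesize}]
  \node[dot] (a1) at (0,1.3) {};
  \node[dot,label=below:{$x\vphantom{'}$}] (b1) at (2.2,1.3) {};
  \node[dot,label=below:{$x'$}] (a2) at (3,1.3) {};
  \node[dot,label=below:{$y\vphantom{'}$}] (b2) at (5.2,1.3) {};
  \node[dot,label=above:{$y'$}] (a3) at (6,1.3) {};
  \node[dot] (b3) at (8.2,1.3) {};
  \node[dot] (a4) at (0,0) {};
  \node[dot] (b4) at (4.8,0) {};
  \draw[old] (a1) -- node[below] {$P_1$} (b1);
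  \draw[old] (a2) -- node[below] {$P_2$} (b2);
  \draw[old] (a3) -- node[below] {$P_3$} (b3);
  \draw[old] (a4) -- node[below] {$Q$} (b4);
  \draw[dotted] (b1) -- (a2);
  \draw[dotted] (b2) -- (a3);
  \draw[new] (b3) to[out=140,in=40] (a2);
  \draw[new] (b4) to[out=0,in=-90] (a3);
\end{tikzpicture}
\caption{The dashed arcs replace the dotted ones, and $x,y$ become the ends.}
\label{fig:switch}
\end{figure}

\subsection{Collecting blocks of ends}

Let $V_0$ be the set of vertices that are not ends of $\mathcal C$. For
$v\in V_0$, let $v^+$ be its successor in $\mathcal C$. The map
$v\mapsto v^+$ is a bijection from $V_0$ to the set of vertices other than
the starts. For $U\subseteq V_0$, put $U^+=\{v^+:v\in U\}$, and call a
cover a \emph{$U$-cover} if it contains the arc $v\to v^+$ for every
$v\in V_0\setminus U$. A $U$-cover is also a $U'$-cover whenever
$U\subseteq U'\subseteq V_0$.

Say that $U\subseteq V_0$ is \emph{flexible} if it can be partitioned into
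\emph{blocks}, each consisting of $r^2$ blue vertices, so that any two
vertices in the same block are the ends of a $U$-cover. The empty set is
flexible. Fix a largest flexible set $U$, together with its blocks.

\begin{claim}\label{cl:common}
The ends of any $U$-cover have at most $2r^2+2$ common out-neighbours
outside $U^+$.
\end{claim}

\begin{poc}
Otherwise at least $2r^2+1$ of these common out-neighbours are not starts,
and $r^2+1$ of those lie on the same path of the cover. They form a set
$B^+$ with $B\subseteq V_0\setminus U$, so this path contains the arc
$v\to v^+$ for every $v\in B$. By Claim~\ref{cl:switch}, any two vertices
$x,y\in B$ are the ends of a $(U\cup\{x,y\})$-cover. In particular, at most
one vertex of $B$ is red. Adding $r^2$ blue vertices of $B$ to $U$ as a new
block gives a larger flexible set, a contradiction.
\end{poc}

The cover $\mathcal C$ is a $U$-cover, and its two blue ends have at least
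$2d-n\ge5r^3>2r^2+2$ common out-neighbours. Hence $U$ is nonempty.

\subsection{Counting out-neighbours}

Let $A$ be the set of vertices of $U$ with fewer than $2r^3$ out-neighbours
outside $U^+$.

\begin{claim}\label{cl:most}
The set $A$ is nonempty, and $|A|\ge|U|-r^3$.
\end{claim}

\begin{poc}
Suppose that some block contains $r$ vertices $x_1,\ldots,x_r$ outside $A$.
The sets $N^+(x_i)\setminus U^+$ have at least $2r^3$ elements each, and by
Claim~\ref{cl:common} any two of them share at most $2r^2+2$. Their union
therefore has size at least
\[
  2r^4-\binom r2(2r^2+2)=r^4+r^3-r^2+r>n,
\]
which is impossible. So each block has fewer than $r$ of its $r^2$ vertices
outside $A$. The claim follows, since there is at least one block and there
are at most $n/r^2\le r^2$ blocks.
\end{poc}

Put $W=A\cap U^+$. As $|U^+|=|U|$, Claim~\ref{cl:most} gives
\begin{equation}\label{eq:W}
  |W|\ge|A|+|U^+|-n\ge2|U|-r^3-n.
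\end{equation}
Some $x\in A$ has at most $|W|/2$ out-neighbours in $W$. Indeed, if $W$ is
empty, any $x\in A$ will do. Otherwise such a vertex can be found in $W$
itself, which spans at most $\binom{|W|}{2}$ arcs because $G$ is oriented.
The vertex $x$ is blue. Counting its out-neighbours outside $U^+$, in
$U^+\setminus W$ and in $W$, and then using \eqref{eq:W}, we obtain
\[
  d<2r^3+\bigl(|U|-|W|\bigr)+\frac{|W|}{2}
   =2r^3+\frac{2|U|-|W|}{2}
   \le\frac{n+5r^3}{2}.
\]
This contradicts $2d\ge n+5r^3$.\qed

\section*{AI declaration}

The proof was found and this note was written by Claude, an AI system. The
argument has not been refereed or formally verified.

\end{document}
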